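\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\rd}{read}
\DeclareMathOperator{\fail}{fail}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{An exponential quantum speedup for testing a monotone property of bounded-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that quantum algorithms can be exponentially faster than classical ones at testing a monotone graph property. For every $\gamma>0$, we construct a property of graphs of maximum degree three that is closed under taking subgraphs and disjoint unions, can be tested with polylogarithmically many quantum queries, and requires $n^{1-\gamma}$ classical queries. The main tool is a way of reading a table out of an unlabeled graph that survives the deletion of a constant fraction of the edges.
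\end{abstract}

\section{Introduction}
Deciding which kinds of problems admit large quantum speedups is a basic goal of quantum query complexity. Symmetry is a known obstacle. In particular, graph properties admit at most a polynomial speedup when the graph is given by its adjacency matrix \cite{BCGKPW}. Adjacency lists behave differently. Ben-David, Childs, Gily\'en, Kretschmer, Podder and Wang \cite{BCGKPW} used the quantum walk on welded trees \cite{CCD} to build a property of bounded-degree graphs that is testable with polylogarithmically many quantum queries, while classical testers need a power of the number of vertices. Their property prescribes a precise structure, which is lost when edges are deleted. Many of the standard properties in testing, such as bipartiteness, colorability, planarity and the absence of given subgraphs, are instead \emph{monotone}: they pass from a graph to all of its subgraphs.

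In this work, we settle whether a monotone property can have an exponential quantum speedup. We show that it can, and that the classical complexity can even be almost linear. We use the bounded-degree model of Goldreich and Ron \cite{GR}. The input is a graph $G$ on $\{1,\dots,n\}$ of maximum degree at most $3$. A query $(v,i)$ returns the $i$-th neighbor of $v$, or reports that there is none, and a quantum algorithm may make such queries in superposition. The graph is \emph{$\ep$-far} from a property $\cP$ if more than $\ep n$ edges must be added or removed to reach a graph in $\cP$. An \emph{$\ep$-tester} accepts the graphs in $\cP$ and rejects the $\ep$-far graphs, each with probability at least $2/3$.

The known results on monotone properties point the other way. Ambainis, Childs and Liu \cite{ACL} tested bipartiteness with $\widetilde O(n^{1/3})$ quantum queries. Both \cite{ACL} and \cite{BCGKPW} asked whether this property has an exponential speedup, and Kayal, Sen and Szab\'o \cite{KSS} recently ruled this out with an $\widetilde\Omega(n^{1/3})$ lower bound. Testing $3$-colorability in bounded degree takes linearly many quantum queries \cite{AMSS}. Minor-closed properties already have classical testers with constantly many queries \cite{BSS}. To our knowledge, no superpolynomial speedup was known for any monotone property.

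Logarithms are to base $2$. Our result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $\ep_0>0$ such that for every $0<\gamma<1$ there is a property $\cP$ of graphs of maximum degree at most $3$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\cP$ is closed under deleting edges, deleting vertices and taking disjoint unions. Equivalently, $\cP$ is defined by a family of forbidden connected subgraphs.
\item For every fixed $\ep>0$, there is a quantum $\ep$-tester for $\cP$ that makes $O_{\ep,\gamma}\big((\log n)^{O(1/\gamma)}\big)$ queries.
\item For all sufficiently large $n$, every classical randomized $\ep_0$-tester for $\cP$ makes at least $n^{1-\gamma}$ queries.
\end{enumerate}
\end{theorem}

Part (c) allows adaptive queries and two-sided error. It is close to the largest possible bound, since $3n$ queries reveal the graph. The bound in part (b) cannot be made constant, because Peng and Wu \cite{PW} showed that constant-query quantum testers in bounded degree have constant-query classical counterparts.

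The plan of the proof is to hide the input of a hard query problem in a cubic graph. Monotonicity creates two difficulties. First, a graph that is far from $\cP$ must remain recognizable after a constant fraction of its edges is deleted, and such a deletion can cut almost every path of logarithmic length. We therefore move through the graph with a whole expander of pointers, in place of a single one. Second, the tester has to work on every graph, including those that look nothing like an encoding. We handle this by a reading procedure that is defined on all graphs and whose answers, once given, are unchanged by adding edges. The acceptance probability of the quantum algorithm, reduced by a penalty for failed readings, is then a score that can only grow when edges are added. The property says that pieces of the graph with a high score must miss correspondingly many edges.

Several ingredients come from earlier work. Moving from link to link in a high-dimensional expander is the routing idea of Bafna, Minzer and Vyas \cite{BMV}. Bafna and Minzer \cite{BM} made such networks bounded-degree by replacing vertices with expanders. The pruning in Lemma~\ref{lm:chart}(c) follows Upfal \cite{Upfal}. Transferring problems about strings to graph properties, through graphs whose vertices can be located locally, is an idea of Goldreich and Wigderson \cite{GW}. The underlying query separation is due to Bansal and Sinha \cite{BS} and to Sherstov, Storozhenko and Wu \cite{SSW}. What we add is the reading procedure on arbitrary graphs and the monotone score built from it.

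Our property is constructed for the purpose, and we count only queries. It would be interesting to find a natural family of forbidden subgraphs with an exponential speedup, and to decide whether a monotone property can have such a speedup with one-sided error.

\section{Reading a table from a graph}
Here we define the reading procedure and the graphs that it is meant to read. All input graphs have maximum degree at most $3$. One construction is used at two levels, so we describe it first in general terms.

\subsection{Charts}
A \emph{pattern} is a connected regular multigraph $Y$ with at least $100$ vertices whose normalized adjacency matrix $A$ has all eigenvalues other than $\pm1$ in $[-\lambda,\lambda]$, where $0<\lambda\le 1/100$. Expanding in eigenvectors shows that a vertex set $S$ of density $a=|S|/|Y|$ satisfies
\begin{equation}\label{eq:mixing}
\langle 1_S,A1_S\rangle\le (a+\lambda)|S|,\qquad \|A1_S\|^2\le(2a+\lambda^2)|S|.
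\end{equation}
Call a nonempty set $S$ \emph{closed} if at each of its vertices at least $4/5$ of the edges lead into $S$. By \eqref{eq:mixing}, a closed set has density greater than $3/4$.

A \emph{system} over $Y$ consists of a set $\Omega_y$ for each vertex $y$ and a partial bijection between $\Omega_y$ and $\Omega_{y'}$ for each edge $yy'$. A \emph{section} is a map $\phi$, defined on some of the vertices, with $\phi(y)\in\Omega_y$. An edge $yy'$ is \emph{consistent} for $\phi$ if $\phi(y)$ and $\phi(y')$ are defined and are matched by the partial bijection of that edge. A \emph{chart} is a section with nonempty domain such that at least $9/10$ of the edges at each vertex of its domain are consistent. The domain of a chart is closed.

\begin{lemma}\label{lm:chart}
The following hold in every system.
\begin{enumerate}[label=(\alph*)]
\item Two charts that agree at one vertex agree on their common domain, and this domain has density greater than $3/4$. Hence each chart extends to a unique maximal chart, and distinct maximal charts agree nowhere.
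\item Any two vertices in the domain of a chart are joined by a path of consistent edges of length $O(1+\log|Y|/\log(1/\lambda))$.
\item If all but a fraction $\beta\le10^{-3}$ of the edges of $Y$ are consistent for a section, then the section restricts to a chart whose domain has density at least $1-20\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part (a), note that at a vertex of the common domain, at least $4/5$ of the edges are consistent for both charts. Along such an edge a partial bijection preserves both agreement and disagreement. So the agreement set is closed, and so is the disagreement set if it is nonempty. Two closed sets cannot be disjoint, which proves the first claim. It follows that the union of all charts extending a given chart is again a chart.

For part (b), consider balls around a vertex in the graph of consistent edges. Let $S\subseteq S'$ be consecutive balls, with densities $a$ and $a'$. We have $0.9|S|\le\langle 1_{S'},A1_S\rangle$, so Cauchy--Schwarz and \eqref{eq:mixing} give
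\[
a'\ge\frac{0.81a}{2a+\lambda^2}\ge\min\Big\{\frac14,\frac{a}{4\lambda^2}\Big\}.
\]
If $a\le1/2$, counting the consistent edges that leave $S$ also gives $a'\ge a+(0.9-a-\lambda)a\ge1.39a$. The density therefore exceeds $1/2$ within the stated number of steps, and two such balls meet.

For part (c), repeatedly remove a vertex at which more than $1/10$ of the edges are inconsistent or lead to vertices already removed. Vertices outside the domain of the section are eventually removed. At any time, the density $a$ of the removed set satisfies
\[
a/10\le\beta+a(a+\lambda)/2
\]
by \eqref{eq:mixing}. When $a\le0.05$ this forces $a\le20\beta\le0.02$. Each removal raises $a$ by at most $0.01$, so $a\le20\beta$ throughout. The remaining vertices carry a chart.
\end{proof}

\subsection{Cells and blobs}
By Selberg's theorem, the Cayley graphs of $\mathrm{SL}_2(\F_p)$ with respect to the two elementary matrices have a uniform spectral gap (see \cite{Lub}). Passing to a fixed power of the lazy walk and to a suitable sequence of large primes, we obtain an absolute even constant $D\ge4$ and groups $H_1,H_2,\dots$ of even order with
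\[
4\le |H_{i+1}|/|H_i|=O(1)
\]
and with the following property. Each $H=H_i$ has elements $h_1,\dots,h_D$ such that $h_{j^*}=h_j^{-1}$, where $j^*=D+1-j$, and the Cayley multigraph with edges $y\to yh_j$ is a pattern.

For each such $H$, we fix maps $c_\alpha:H\to\{0,1\}$, indexed by the binary \emph{words} $\alpha$ of length $\lfloor |H|/100\rfloor$, such that
\begin{equation}\label{eq:code}
\#\{y: c_\alpha(y)=c_{\alpha'}(hy)\}\le\tfrac34|H|\quad\text{unless $\alpha=\alpha'$ and $h=1$.}
\end{equation}
Independent random maps work. Indeed, the count has mean $|H|/2$, and by the bounded differences inequality it exceeds $\frac34|H|$ with probability at most $e^{-|H|/32}$. There are at most $|H|2^{|H|/50}$ triples $(\alpha,\alpha',h)$, and $|H|$ is large.

We next encode marks and edge labels by small graphs. A \emph{diamond} is $K_4$ minus an edge, and its \emph{tips} are its two vertices of degree $2$. Arrange $D+1$ vertices, called \emph{terminals} and numbered $0,\dots,D$, in a ring. Connect each terminal to the next by a chain of diamonds, in which consecutive diamonds are joined by an edge between tips and the two free tips are joined to the two terminals. Let $Q_0$ be the resulting graph for the chain lengths $1,2,3,\dots,D+1$, and let $Q_1$ be the one for $2,1,3,\dots,D+1$. These graphs have the same number of vertices, denoted by $|Q|$. They are not isomorphic, and their automorphisms fix every terminal. Terminals have degree $2$ and all other vertices have degree $3$.

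A \emph{cell} of a graph $G$ is a subgraph isomorphic to $Q_0$ or $Q_1$ such that
\begin{itemize}
\item every vertex within distance $|Q|$ of it has degree $3$ in $G$, and
\item it shares no vertex with any other copy of $Q_0$ or $Q_1$.
\end{itemize}
Its \emph{mark} is $0$ or $1$ accordingly. Each terminal of a cell has exactly one edge that does not belong to the cell.

The graph $G$ defines a system over each $H=H_i$. Every $\Omega_y$ is the set of cells, and the edge $y\to yh_j$ matches the cell $x$ with the cell $x'$ when terminal $j$ of $x$ is adjacent to terminal $j^*$ of $x'$. Given a word $\alpha$, restrict each $\Omega_y$ to the cells with mark $c_\alpha(y)$. A maximal chart $b$ of this restricted system is a \emph{blob} over $H$ with word $\alpha$. We write $|b|$ for the size of its domain, so that $\frac34|H|<|b|\le|H|$.

\begin{lemma}\label{lm:blob}
Every blob is injective, and distinct blobs over the same group have no cell in common. Given a vertex of $G$, one can find the blob over $H$ that contains it, or learn that there is none, with $|H|^{O(1)}$ queries.
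\end{lemma}
\begin{proof}
Suppose that $b(y_0)=b'(hy_0)$ for blobs with words $\alpha$ and $\alpha'$. Then $b$ and $y\mapsto b'(hy)$ are charts of the unrestricted system that agree at $y_0$. By Lemma~\ref{lm:chart}(a) they agree on more than $3/4$ of $H$. Comparing marks and using \eqref{eq:code} gives $\alpha=\alpha'$ and $h=1$, and then $b=b'$ by maximality. By Lemma~\ref{lm:chart}(b), all charts through a given cell can be seen in a ball of radius $O(\log|H|)$ around it.
\end{proof}

\subsection{Clouds}
We use the coset complexes of $\mathrm{SL}_3(\F_q[t]/(t^s))$ constructed by Kaufman and Oppenheim. Recall that the \emph{link} $Z_u$ of a vertex $u$ in a two-dimensional complex is the graph on the neighbors of $u$ whose edges are the pairs that form a triangle with $u$.

\begin{lemma}[\cite{KO}; see also \cite{HS}]\label{lm:KO}
For every prime $q$ and every $s\ge3$, there is a connected, pure, tripartite two-dimensional simplicial complex with $q^{8s+O(1)}$ vertices in which every vertex link is a $q^2$-regular bipartite graph on $2q^5$ vertices with normalized second eigenvalue at most $q^{-1/2}$.
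\end{lemma}

Fix $c=\lceil6/\gamma\rceil$. A \emph{scale} is an integer $s\ge s_0$, where $s_0$ is sufficiently large in terms of $\gamma$. For each scale choose a prime $q\in[s^{2c+3},2s^{2c+3}]$ and take the complex of Lemma~\ref{lm:KO}. Let $U$ be its vertex set, and put
\[
M=|U|,\qquad \Delta=2q^5,\qquad L=\lceil\log M\rceil+1.
\]
The links are patterns with $\lambda=q^{-1/2}$. Let $H$ be the first group $H_i$ with $|H|\ge200\Delta$, so that $|H|=O(\Delta)$. We suppress the dependence of these objects on $s$.

For each $w\in U$ choose distinct elements $y_{wu}\in H$, one for every neighbor $u$ of $w$. We also encode each triple
\[
\big(s,\ w,\ (a_u)_{u\in Z_w}\big),\qquad w\in U,\quad a_u\in\{0,1\},
\]
by its own word over $H$. There is room for this, since a self-delimiting description of $s$ and $w$ takes $O(s\log q)\le\Delta$ bits. A blob with such a word has \emph{scale} $s$ and \emph{address} $w$, and it \emph{records} the bit $a_u$ for $u$. Blobs with other words play no further role.

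We now form a second system. Let $\Omega_w$ be the set of blobs of scale $s$ and address $w$. For an edge $ww'$ of the complex, match $b\in\Omega_w$ with $b'\in\Omega_{w'}$ when the cells $b(y_{ww'})$ and $b'(y_{w'w})$ are defined and their terminals numbered $0$ are adjacent. This is a partial bijection by Lemma~\ref{lm:blob}. A \emph{cloud at $u$} is a maximal chart of this system over the pattern $Z_u$.

A cloud $C$ at $u$ has \emph{value} $a$ if more than $\Delta/2$ of its blobs record $a$ for $u$. For a neighbor $u'$ of $u$, a cloud $C'$ at $u'$ is a \emph{successor} of $C$ if $C(w)$ and $C'(w)$ are defined and equal for more than half of the $q^2$ vertices $w$ that form a triangle with $uu'$. A cloud has at most one value. It also has at most one successor at $u'$, since two successors would agree at some $w$.

Let $C$ be a cloud at $u_0$ and let $\omega=(u_0,\dots,u_L)$ be a walk in the complex. Starting from $C$, take successors along $\omega$. If they all exist and the last one has value $a$, set $\rd(C,\omega)=(-1)^a$. In every other case set $\rd(C,\omega)=0$.

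\begin{lemma}\label{lm:read}
Let $G$ be any graph of maximum degree at most $3$.
\begin{enumerate}[label=(\alph*)]
\item Given a blob of scale $s$ with address $w$ and a neighbor $u$ of $w$, one can find the cloud at $u$ containing the blob, or learn that there is none, with $q^{O(1)}$ deterministic queries. The same number suffices to compute $\rd(C,\omega)$.
\item Let $G'$ be a subgraph of $G$. Every blob $b'$ of $G'$ is a restriction of a unique blob $b$ of $G$ with the same word. After its blobs are extended in this way, every cloud $C'$ of $G'$ is a restriction of a unique cloud $C$ of $G$. For every walk $\omega$,
\[
\rd_{G'}(C',\omega)\in\{0,\ \rd_G(C,\omega)\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a link, the length in Lemma~\ref{lm:chart}(b) is $O(1)$. So it suffices to follow all paths of bounded length in $Z_u$ from the given blob. This involves $q^{O(1)}$ blobs, each found by Lemma~\ref{lm:blob}. To find a successor at $u'$, compute the cloud at $u'$ through each of the at most $q^2$ relevant blobs and check the definition. Since $L\le q$, part (a) follows.

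For part (b), consider a cell of $G'$. Every vertex within distance $|Q|$ of it already has degree $3$ in $G'$, and so has no further edges in $G$. Hence it is also a cell of $G$. Charts of cells in $G'$ are therefore charts in $G$, and Lemma~\ref{lm:chart}(a) gives the claim for blobs. Matched blobs remain matched after extension, so the same argument applies to clouds. Finally, a strict majority that defines a value or a successor in $G'$ is still present in $G$.
\end{proof}

The underlying graph of the complex is $\Delta$-regular. Oppenheim's theorem \cite{Opp} says that a connected complex whose vertex links have second eigenvalue at most $\lambda<1$ has second eigenvalue at most $\lambda/(1-\lambda)$. Here this is at most $2\lambda$. The least eigenvalue is at least $-1/2$, as one sees by expanding the mean square of the sum of a function over a uniform triangle. Consequently,
\begin{equation}\label{eq:walk}
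\text{all $L$-step transition probabilities on $U$ are at least } \frac1M-2^{-L}\ge\frac1{2M}.
\end{equation}
A \emph{random route} from $u_0$ to $u$ is a uniformly chosen walk of length $L$ between them. For a cloud $C$ at $u_0$, define
\[
\fail(C)=\Pr[\rd(C,\omega)=0],
\]
where $\omega$ is a random route from $u_0$ to a uniform vertex of $U$.

\subsection{The graph of a table}
Fix a scale and a table $f:U\to\{0,1\}$. For $w\in U$, let $\alpha(w)$ be the word of $(s,w,(f(u))_{u\in Z_w})$. We build a graph $X_f$ from disjoint \emph{gadgets} indexed by $(w,y)\in U\times H$. The gadget $(w,y)$ is a copy of $Q_a$ with $a=c_{\alpha(w)}(y)$. The gadgets with a given $w$ form the \emph{fiber} of $w$. We add the following edges.
\begin{itemize}
\item For $1\le j\le D$, join terminal $j$ of $(w,y)$ to terminal $j^*$ of $(w,yh_j)$.
\item For each edge $ww'$ of the complex, join the terminals $0$ of $(w,y_{ww'})$ and $(w',y_{w'w})$.
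\item In each fiber, join the remaining $|H|-\Delta$ terminals by a fixed perfect matching.
\end{itemize}
The result is a cubic graph with $n_s=|Q||H|M$ vertices.

\begin{lemma}\label{lm:host}
The cells of $X_f$ are its gadgets. Its blobs, over all the groups $H_i$, are exactly the maps $y\mapsto(w,y)$, with words $\alpha(w)$. There is one cloud at each vertex of $U$, and $\rd(C,\omega)=(-1)^{f(u)}$ whenever $\omega$ ends at $u$.
\end{lemma}
\begin{proof}
All triangles of $X_f$ lie in the diamonds of the gadgets, so the diamonds of any copy of $Q_0$ or $Q_1$ are among these. A vertex adjacent to two diamonds that do not contain it must be a terminal. Thus the copy follows the ring of a single gadget and equals that gadget.

The stated maps are blobs and they cover all cells, so by Lemma~\ref{lm:blob} there is no other blob over $H$. Suppose that $b$ is a blob over another group $H'$. By Lemma~\ref{lm:chart}(b) its cells lie in one fiber, where they form a closed subset of $H$. Since $b$ is injective, $\frac34|H|<|b|\le|H|$. We also have $\frac34|H'|<|b|\le|H'|$. This is impossible, as the orders of the two groups differ by a factor of at least $4$. The statements about clouds now follow from the definitions.
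\end{proof}

The next lemma shows that deleting a constant fraction of the edges causes only a very small fraction of the readings to fail.

\begin{lemma}\label{lm:robust}
There is an absolute constant $\delta>0$ with the following property. Let $G$ be obtained from $X_f$ by deleting at most $\delta n_s$ edges. Then each $w\in U$ is the address of at most one blob $b_w$, and there is at most one cloud $C_u$ at each $u\in U$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item the blobs contain at least $9/10$ of the gadgets;
\item for a uniform oriented edge $(w,u)$, the cloud $C_u$ exists and contains $b_w$ with probability at least $0.98-O(1/q)$;
\item for uniform $u$, we have $\E\fail(C_u)=O(L/q)$, where a missing cloud contributes $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{lm:read}(b) and~\ref{lm:host}, two blobs with the same address are restrictions of the same map. Their domains meet, so they are equal. It follows that two clouds at the same vertex are equal.

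A deleted edge prevents only $O(1)$ gadgets from being cells. If two adjacent gadgets are both cells of $G$, then the edges between them are present. Let $\beta_w$ be the fraction of Cayley edges in the fiber of $w$ with an end that is not a cell. The average of $\beta_w$ is $O(\delta)$. By Lemma~\ref{lm:chart}(c), the fraction of this fiber lying outside a blob is at most $1000\beta_w$, a bound that is trivial when $\beta_w>10^{-3}$. So only $O(\delta|H|M)$ gadgets lie outside the blobs. This gives (a) for small $\delta$.

Call an edge $ww'$ of the complex \emph{broken} unless $b_w$ and $b_{w'}$ exist and are matched. Each gadget outside the blobs breaks at most one edge, and $|H|=O(\Delta)$. We can therefore choose $\delta$ so that between any two of the three parts, the fraction of broken edges is at most $5\cdot10^{-4}$.

We claim that almost every link has few broken edges. This is the expansion of the walk between vertices and opposite edges, as in \cite{DD}, and we include the short argument. Let $(u_0,u_1,u_2)$ be a uniform triangle with $u_i$ in the $i$-th part, and let $\varphi=\varphi(u_0)$ and $\varphi'=\varphi'(u_1)$ have mean zero and variance one. The function on $U$ that equals $\varphi$, $\varphi'$ and $0$ on the three parts has Rayleigh quotient $\frac12\E[\varphi\varphi']$. Hence $\E[\varphi\varphi']\le4\lambda$, that is, $\|\E[\varphi\mid u_1]\|_2\le4\lambda$. The expansion of the link of $u_1$ gives
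\[
\big\|\E[\varphi\mid u_1,u_2]-\E[\varphi\mid u_1]\big\|_2\le\lambda .
\]
So $\|\E[\varphi\mid u_1,u_2]\|_2\le5\lambda$. By duality, $\Pr[u_1u_2\text{ is broken}\mid u_0]$ has variance at most $25\lambda^2=25/q$. The same holds for the other two parts. Chebyshev's inequality now shows that, for all but a fraction $O(1/q)$ of the vertices $u$, at most $10^{-3}$ of the edges of $Z_u$ are broken. Call these vertices \emph{good}. By Lemma~\ref{lm:chart}(c), a good vertex $u$ has a cloud whose domain misses a set $S_u\subseteq Z_u$ of density at most $0.02$. This proves (b).

The set $S_u$ has density at most $0.04$ in each side of $Z_u$. By the eigenvalue bound and Chebyshev's inequality, all but a fraction $O(1/q)$ of the vertices $u'\in Z_u$ have at most $1/5$ of their neighbors in $Z_u$ inside $S_u$. Call an edge $uu'$ \emph{good} if both ends are good and this condition holds in both directions. All but a fraction $O(1/q)$ of the edges are good. For a good edge, $C_u$ and $C_{u'}$ agree on at least $3/5$ of the vertices that form a triangle with $uu'$, so each is the successor of the other. Each $C_u$ has value $f(u)$. Hence a walk made of good edges gives a nonzero reading.

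A stationary walk of length $L$ uses an edge that is not good with probability $O(L/q)$. By \eqref{eq:walk}, the law of a random route between two independent uniform vertices is at most twice the law of the stationary walk. This proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We first choose the problem to be stored in the table. A \emph{parity query} to $z\in\F_2^N$ returns the sum of a chosen set of its coordinates.

\begin{lemma}\label{lm:hard}
For every sufficiently large $N$, there is a partial Boolean function $g$ on $\F_2^N$ that a quantum algorithm computes with error at most $1/10$ from $T=O_\gamma(\log N)$ queries to the bits, while every randomized algorithm with error at most $1/3$ needs at least $N^{1-\gamma/3}$ parity queries.
\end{lemma}
\begin{proof}
By \cite{BS,SSW}, for all large $k$ there is a partial function $g_0$ on $k$ bits with bounded-error quantum query complexity $O_\gamma(1)$ and randomized query complexity $\Omega_\gamma(k^{1-\gamma/4})$. Obtain $g$ by replacing each input bit with the inner product modulo $2$ of two blocks of $\Theta(\log k)$ bits. Its quantum query complexity is $O_\gamma(\log k)$. The lifting theorem of \cite{CFKMP} states that, when the block length is a large enough multiple of $\log k$ and two players hold the two halves of each inner product, the public-coin communication complexity of $g$ is at least a constant times the randomized query complexity of $g_0$. The players can answer a parity query with two bits of communication. Take $k=\Theta(N/\log N)$ and pad with unused bits.
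\end{proof}

We store $z$ with the standard Reed--Muller and Hadamard codes, so that each bit can be recovered from uniformly distributed positions. Fix a scale. Let $\F$ be a field of characteristic $2$ with $(\log M)^c\le|\F|<2(\log M)^c$, and let $\ell$ be maximal with $|\F|^{\ell+1}\le M$. Identify $\F\times\F^\ell$ with a subset of $U$, which has size at least $M/|\F|$. Choose $B\subseteq\F$ of size $\lfloor(|\F|-2)/\ell\rfloor+1$, and write $B^\ell=\{x_1,\dots,x_N\}$. Since $2\ell\le\log M\le|\F|^{1/c}$, we have
\begin{equation}\label{eq:N}
N\ge\Big(\frac{|\F|}{2\ell}\Big)^{\ell}\ge\Big(\frac{M}{|\F|^2}\Big)^{1-1/c}\ge M^{1-\gamma/3}.
\end{equation}
For $z\in\F_2^N$, let $p_z$ be the polynomial of individual degrees less than $|B|$ with $p_z(x_i)=z_i$ for all $i$. Its total degree is at most $|\F|-2$. Define the table
\[
f_z(a,x)=\Tr\big(a\,p_z(x)\big)\quad\text{on }\F\times\F^\ell,\qquad f_z=0\quad\text{elsewhere on }U,
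\]
where $\Tr:\F\to\F_2$ is the trace. Every entry of $f_z$ is a parity of $z$. Fix $\theta\in\F$ with $\Tr\theta=1$. A univariate polynomial of degree at most $|\F|-2$ sums to zero over $\F$. Therefore, for all $a\in\F$ and $y\in\F^\ell$,
\begin{equation}\label{eq:decode}
z_i=\sum_{t\in\F\setminus\{0\}}\big(f_z(a,x_i+ty)+f_z(a+\theta,x_i+ty)\big).
\end{equation}
When $a$ and $y$ are uniform, each position in this sum is uniform on $\F\times\F^\ell$.

Take the function $g$ and the $T$-query algorithm of Lemma~\ref{lm:hard} for this $N$. For $\mu\in[-1,1]^N$, let $\Lambda_\mu$ multiply the state $|i\rangle$ of the query register by $\mu_i$, with $\mu_0=1$ for the empty query. Thus $\mu=(-1)^z$ gives the usual phase oracle. Writing out the algorithm and its adjoint, we find a unit vector $\psi$ and contractions $W_0,\dots,W_{2T}$ such that
\[
P(\mu)=\re\langle\psi,\,W_{2T}\Lambda_\mu W_{2T-1}\cdots W_1\Lambda_\mu W_0\,\psi\rangle
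\]
is the probability of outputting $1$ on $z$ when $\mu=(-1)^z$. Changing one factor at a time gives
\begin{equation}\label{eq:lip}
|P(\mu)|\le1,\qquad |P(\mu)-P(\mu')|\le2T\|\mu-\mu'\|_\infty .
\end{equation}

Now let $C$ be a cloud of this scale, at a vertex $u_0$, in an arbitrary graph $G$. For each $i$, choose $a$ and $y$ uniformly, choose a random route from $u_0$ to each position in \eqref{eq:decode}, and multiply the readings $\rd(C,\omega)$ along these routes. Let $\mu_i(C)$ be the expectation of the product. Put
\[
K=4T|\F|^2,\qquad \Psi(C)=\max\Big\{0,\ P(\mu(C))-\frac12-K\fail(C)\Big\}.
\]
Since $\log M=O_\gamma(s\log s)$ and $KL=O_\gamma((\log M)^{2c+2})$, our choice of $q$ ensures that
\begin{equation}\label{eq:small}
KL/q\to0\quad\text{as }s\to\infty.
\end{equation}

The \emph{score} $r(b)$ of a blob $b$ with address $w$ is the average, over the neighbors $u$ of $w$, of the value of $\Psi$ on the cloud at $u$ that contains $b$. If there is no such cloud, that neighbor contributes $0$. Thus $0\le r(b)\le1/2$. We define $\cP$ to be the class of graphs of maximum degree at most $3$ in which every blob $b$, of every scale, satisfies
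\begin{equation}\label{eq:property}
\frac{|b|}{|H|}+r(b)\le1 .
\end{equation}
This condition depends only on the isomorphism type of the graph.

\subsection{Proof of Theorem \ref{thm:main}(a)}
The penalty in $\Psi$ was chosen for the sake of the following inequality.

\begin{lemma}\label{lm:monotone}
Let $G'$ be a subgraph of $G$, let $C'$ be a cloud of $G'$, and let $C$ be its extension to $G$. Then
\[
|P(\mu(C))-P(\mu(C'))|\le K\big(\fail(C')-\fail(C)\big).
\]
In particular, $\Psi(C')\le\Psi(C)$.
\end{lemma}
\begin{proof}
Let $\eta=\fail(C')-\fail(C)$. By Lemma~\ref{lm:read}(b), $\eta$ is exactly the probability that the two readings differ on a random route to a uniform vertex of $U$. For a uniform target in $\F\times\F^\ell$, this probability is at most $|\F|\eta$. The products defining $\mu_i(C)$ and $\mu_i(C')$ have fewer than $2|\F|$ factors, and when they differ the second product is $0$. Hence $\|\mu(C)-\mu(C')\|_\infty\le2|\F|^2\eta$. Now apply \eqref{eq:lip}.
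\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $b'$ be a blob of a subgraph of $G$, and let $b$ be its extension. Every cloud containing $b'$ extends to a cloud containing $b$, so Lemma~\ref{lm:monotone} gives
\begin{equation}\label{eq:mono}
|b'|\le|b|,\qquad r(b')\le r(b).
\end{equation}
Thus \eqref{eq:property} passes to subgraphs. By Lemma~\ref{lm:chart}(b), a blob or a cloud lies within one connected component, and a successor lies in the same component. Scores are therefore determined componentwise, and $\cP$ is closed under disjoint unions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}
The only quantum step of the tester is the estimation of a score.

\begin{lemma}\label{lm:estimate}
Given a blob $b$ of scale $s$ in any graph, a quantum algorithm can estimate $r(b)$ to within $\eta$, with probability at least $1-\eta$, using $(q/\eta)^{O(1)}$ queries.
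\end{lemma}

We deduce part (b) first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Only the scales $s\le\log n$ matter. Indeed, if $\Psi(C)>0$ for a cloud of scale $s$, then $\fail(C)<1/2$, so there are clouds at more than $M/2$ vertices of $U$. Their blobs have at least $M/(2\Delta)$ different addresses, and distinct blobs are disjoint. Hence $n\ge M/(2\Delta)\ge2^s$. At larger scales all scores vanish and \eqref{eq:property} holds.

Define the \emph{excess} of a blob by
\[
e(b)=\max\{0,\ |b|-(1-r(b))|H|\}\le|b|.
\]
For every blob $b$, choose $\lceil e(b)\rceil$ of its cells and delete one edge from each. Any blob of the resulting graph is a restriction of an old blob that avoids the chosen cells, and by \eqref{eq:mono} its score has not increased. So the resulting graph is in $\cP$.

Let $s_1=\lceil4/\ep\rceil$. Put $e^*(b)=\lceil e(b)\rceil$ at scales $s\le s_1$ and $e^*(b)=e(b)$ at larger scales. Let $V$ be the sum of $e^*(b)$ over all blobs. A scale has at most $2n/|H|\le2n/s^2$ blobs, so the number of deleted edges is at most
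\[
V+\sum_{s>s_1}\frac{2n}{s^2}\le V+\frac{\ep n}2 .
\]
We conclude that $V=0$ if $G\in\cP$, while $V>\ep n/2$ if $G$ is $\ep$-far from $\cP$.

It remains to estimate $V/n$. Fix a scale. Give a vertex the weight $e^*(b)/|b|$ if it is terminal $0$ of a cell of a blob $b$ of this scale, and weight $0$ otherwise. The weights lie in $[0,1]$, and their mean is the contribution of this scale to $V/n$. The blob of a given vertex is found by Lemma~\ref{lm:blob}. If $s\le s_1$, its score is determined by a ball of radius $O_{\ep,\gamma}(1)$, which we read in full. If $s>s_1$, we use Lemma~\ref{lm:estimate}, noting that an error $\eta$ in the score changes the weight by at most $4\eta/3$.

By sampling vertices, we estimate the mean at each scale to within $\ep/(8\log n)$, with failure probability at most $1/(3\log n)$. We accept if the sum of the estimates is at most $\ep/4$. Since $q\le2(\log n)^{2c+3}$ at the relevant scales, the number of queries is $O_{\ep,\gamma}((\log n)^{O(c)})$.
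\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:estimate}]
By Lemma~\ref{lm:read}(a), we can find the at most $\Delta$ clouds that contain $b$, and we can estimate $\fail(C)$ to within $\eta/(2K)$ for each of them by sampling routes. Since $K\le q$, it suffices to show how to estimate $P(\mu(C))$.

Consider the following unitary on the query register and some ancillas. Controlled on $|i\rangle$, prepare the superposition of all the random choices in the definition of $\mu_i(C)$, with the square roots of their probabilities as amplitudes. Compute the product of the readings reversibly. If it is $\pm1$, apply it as a phase, and if it is $0$, flip a flag qubit. Then undo the computation and the preparation. This takes $q^{O(1)}$ queries by Lemma~\ref{lm:read}(a). The block of this unitary in which all ancillas start and end in $|0\rangle$ is exactly $\Lambda_{\mu(C)}$.

Use fresh ancillas for each of the $2T$ factors $\Lambda_{\mu(C)}$, and dilate each contraction $W_t$ to a unitary, which needs no queries. The product is a unitary with a known diagonal matrix coefficient whose real part is $P(\mu(C))$. Repeating the Hadamard test estimates it to the required accuracy and confidence within the stated bound.
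\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(c)}
We show that membership of $X_{f_z}$ in $\cP$ determines $g(z)$, with room to spare.

\begin{lemma}\label{lm:gap}
If $g(z)=0$, then $X_{f_z}\in\cP$. If $g(z)=1$, then no graph obtained from $X_{f_z}$ by deleting at most $\delta n_s$ edges is in $\cP$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:host} and \eqref{eq:decode}, every cloud $C$ of $X_{f_z}$ has $\fail(C)=0$ and $\mu(C)=(-1)^z$. If $g(z)=0$, then $P(\mu(C))\le0.1$. All scores vanish, and there are no blobs of other scales, so $X_{f_z}\in\cP$.

Suppose that $g(z)=1$, and let $G$ be obtained by deleting at most $\delta n_s$ edges. We use the notation of Lemma~\ref{lm:robust}. Comparing a cloud $C_u$ of $G$ with its extension to $X_{f_z}$, Lemma~\ref{lm:monotone} gives
\[
\Psi(C_u)\ge0.4-2K\fail(C_u).
\]
By Lemma~\ref{lm:robust}(c), \eqref{eq:small} and Markov's inequality, $C_u$ exists and has $\Psi(C_u)\ge0.39$ for all but a fraction $o(1)$ of the vertices $u$. Combine this with Lemma~\ref{lm:robust}(b). Since $s\ge s_0$ is large, the average of $r(b_w)$ over $w\in U$ is at least $0.97\cdot0.39>0.3$, where a missing blob contributes $0$. By Lemma~\ref{lm:robust}(a), the average of $|b_w|/|H|$ is at least $0.9$. Some blob therefore violates \eqref{eq:property}.
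\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Set $\ep_0=\delta/2$. Given a large $n$, take the largest scale with $n_s\le n$. We have $\log n_s=(8s+O(1))\log q$ and $\log q=(2c+3)\log s+O(1)$. Thus $\log n_{s+1}/\log n_s\to1$, and so $M=n^{1-o(1)}$ and $\Delta=n^{o(1)}$.

Let $G_z$ consist of $\lfloor n/n_s\rfloor$ disjoint copies of $X_{f_z}$, together with enough isolated vertices to make $n$ vertices in total. If $g(z)=0$, then $G_z\in\cP$. Suppose that $g(z)=1$, and let $G\in\cP$ have the same vertex set as $G_z$. Then $G\cap G_z\in\cP$ by part (a), so by Lemma~\ref{lm:gap} the graph $G$ misses more than $\delta n_s$ edges of every copy. The copies cover at least $n/2$ vertices, and hence $G_z$ is $\ep_0$-far from $\cP$.

Because $Q_0$ and $Q_1$ have the same size, we can number the vertices of $G_z$ so that the labels of each gadget and of its terminals do not depend on $z$. The adjacency list of a vertex is then determined by the mark of its gadget. This mark depends on $\Delta$ entries of $f_z$, each of which is a parity of $z$. So a classical $\ep_0$-tester with $R$ queries computes $g$ with at most $\Delta R$ parity queries. Lemma~\ref{lm:hard} and \eqref{eq:N} now give
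\[
R\ge\frac{N^{1-\gamma/3}}{\Delta}\ge\frac{M^{1-2\gamma/3}}{\Delta}\ge n^{1-\gamma}
\]
for all sufficiently large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACL} A. Ambainis, A. M. Childs and Y.-K. Liu. Quantum property testing for bounded-degree graphs. \emph{RANDOM}, 2011.

\bibitem{AMSS} S. Apers, F. Magniez, S. Sen and D. Szab\'o. Quantum property testing in sparse directed graphs. \emph{APPROX/RANDOM}, 2025.

\bibitem{BM} M. Bafna and D. Minzer. Constant degree networks for almost-everywhere reliable transmission. \emph{STOC}, 2025.

\bibitem{BMV} M. Bafna, D. Minzer and N. Vyas. Quasi-linear size PCPs with small soundness from HDX. Preprint, 2024; with Z. Yun in \emph{STOC}, 2025.

\bibitem{BS} N. Bansal and M. Sinha. $k$-Forrelation optimally separates quantum and classical query complexity. \emph{STOC}, 2021.

\bibitem{BCGKPW} S. Ben-David, A. M. Childs, A. Gily\'en, W. Kretschmer, S. Podder and D. Wang. Symmetries, graph properties, and quantum speedups. \emph{FOCS}, 2020. arXiv:2006.12760.

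\bibitem{BSS} I. Benjamini, O. Schramm and A. Shapira. Every minor-closed property of sparse graphs is testable. \emph{Adv. Math.} 223, 2010.

\bibitem{CFKMP} A. Chattopadhyay, Y. Filmus, S. Koroth, O. Meir and T. Pitassi. Query-to-communication lifting using low-discrepancy gadgets. \emph{SIAM J. Comput.} 50, 2021.

\bibitem{CCD} A. M. Childs, R. Cleve, E. Deotto, E. Farhi, S. Gutmann and D. A. Spielman. Exponential algorithmic speedup by a quantum walk. \emph{STOC}, 2003.

\bibitem{DD} Y. Dikstein and I. Dinur. Agreement testing theorems on layered set systems. \emph{FOCS}, 2019.

\bibitem{GR} O. Goldreich and D. Ron. Property testing in bounded degree graphs. \emph{Algorithmica} 32, 2002.

\bibitem{GW} O. Goldreich and A. Wigderson. Robustly self-ordered graphs: constructions and applications to property testing. \emph{CCC}, 2021.

\bibitem{HS} P. Harsha and R. Saptharishi. A note on the elementary construction of high-dimensional expanders of Kaufman and Oppenheim. Preprint, 2019.

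\bibitem{KO} T. Kaufman and I. Oppenheim. Construction of new local spectral high dimensional expanders. \emph{STOC}, 2018.

\bibitem{KSS} C. Kayal, S. Sen and D. Szab\'o. Near-optimal quantum query lower bounds on bipartiteness and expansion testing in the bounded-degree graph model. arXiv:2610.01752, 2026.

\bibitem{Lub} A. Lubotzky. \emph{Discrete Groups, Expanding Graphs and Invariant Measures}. Birkh\"auser, 1994.

\bibitem{Opp} I. Oppenheim. Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps. \emph{Discrete Comput. Geom.} 59, 2018.

\bibitem{PW} P. Peng and J. Wu. Quantum property testing for bounded-degree directed graphs. arXiv:2604.07954, 2026.

\bibitem{SSW} A. A. Sherstov, A. A. Storozhenko and P. Wu. An optimal separation of randomized and quantum query complexity. \emph{STOC}, 2021.

\bibitem{Upfal} E. Upfal. Tolerating a linear number of faults in networks of bounded degree. \emph{Inform. and Comput.} 115, 1994.

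\end{thebibliography}
\end{document}
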